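\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\D}{\mathbb D}
\newcommand{\HH}{\mathbb H}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{remark}{Remark}[section]

\title[Placement of radial slits]
{On the arrangement of radial slits that minimizes the integral means of harmonic measure}
\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{Harmonic measure, radial slits, integral means, Gonchar's problem, Baernstein's problem, reflection.}
\subjclass[2020]{30C85, 31A15, 30C75}

\begin{document}

\begin{abstract}
We prove that among all domains obtained by cutting the unit disk from its boundary along $n$ radial slits of a given length, every convex increasing integral mean of the harmonic measure of the unit circle is smallest when the slits are equally spaced. At the center of the disk this is Dubinin's solution of a problem of Gonchar. For integral means it was proved by Baernstein in 1987 for $n\le 3$, and we obtain it for all $n$.

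The result follows from a comparison theorem in which the slits may have different lengths. For slits made of several radial segments we prove, again for all $n$, that equal spacing is a strict local minimum.
\end{abstract}

\maketitle

\section{Introduction and statement of results}

Let $\D$ be the unit disk, let $n\ge2$, and let $K\subset(0,1]$ be a finite union of nondegenerate closed intervals. Given angles
$$\alpha_1<\alpha_2<\dots<\alpha_n<\alpha_{n+1}:=\alpha_1+2\pi,$$
we place a copy of $K$ on each of the corresponding radii and set
$$\Omega(\alpha)=\D\setminus\bigcup_{j=1}^n e^{i\alpha_j}K .$$
Let $u_\alpha$ be the harmonic measure of the unit circle in $\Omega(\alpha)$, that is, the bounded harmonic function with boundary values $1$ on the circle and $0$ on the slits. Thus $u_\alpha(z)$ is the probability that Brownian motion started at $z$ reaches the circle without meeting a slit. Extended by $0$ on the slits, $u_\alpha$ is continuous and subharmonic in $\D$. We write $\alpha^*_j=2\pi j/n$ for the equally spaced angles, and $v=u_{\alpha^*}$.

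\smallskip

Gonchar asked whether, for $K=[a,1]$, equally spaced slits form the most effective barrier, in the sense that
\begin{equation}\label{gonchar}
u_\alpha(0)\ge v(0).
\end{equation}
Dubinin \cite{D} introduced his method of dissymmetrization to prove \eqref{gonchar} for such $K$, with equality only for equally spaced slits. Another proof of this theorem was given by Fryntov \cite{F}, and Solynin \cite{S} extended \eqref{gonchar} to an arbitrary interval $K$.

\smallskip

Baernstein \cite{B2} raised the question of a much stronger extremal property. In terms of the harmonic measure of the circle, it reads
\begin{equation}\label{baernstein}
\int_0^{2\pi}\Phi\big(u_\alpha(re^{i\theta})\big)\,d\theta\ \ge\ \int_0^{2\pi}\Phi\big(v(re^{i\theta})\big)\,d\theta,
\qquad 0\le r<1,
\end{equation}
for every continuous, convex, nondecreasing function $\Phi$ on $[0,1]$. Using a variant of his star function \cite{B1}, he proved it for $n\le3$. To our knowledge \eqref{baernstein} has remained open for every $n\ge4$, even for the domains of Gonchar's problem. We refer to \cite{Be} for a survey of extremal problems for harmonic measure.

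\smallskip

Our main purpose is to settle Baernstein's problem for Gonchar's domains, with any number of slits.

\begin{theorem}\label{equal}
Let $K=[a,1]$ with $0<a<1$, and let $n\ge 2$ and $\alpha$ be arbitrary.

\smallskip
(i) Inequality \eqref{baernstein} holds for every continuous, convex, nondecreasing $\Phi$ and every $r\in[0,1)$.

\smallskip
(ii) If equality holds for one value of $r$ and one strictly increasing convex $\Phi$, then the slits are equally spaced.

\smallskip
(iii) For every $r\in[0,1)$,
$$\max_{|z|=r}u_\alpha(z)\ \ge\ \frac2\pi\arccos\left(\frac{1-a^n}{1+a^n}\cdot\frac{1-r^n}{1+r^n}\right).$$
\end{theorem}

For instance, the choice $\Phi(t)=t$ shows that equal spacing minimizes the probability of escape for every rotationally invariant distribution of the starting point.

Theorem \ref{equal} comes from a comparison in which the lengths of the slits are free. For $0<b<1$ let $v_b$ denote the function $v$ that corresponds to $K=[b,1]$.

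\begin{theorem}\label{general}
Let $a_1,\dots,a_n\in(0,1)$, let $\Omega=\D\setminus\bigcup_{j}e^{i\alpha_j}[a_j,1]$, and let $u$ be the harmonic measure of the unit circle in $\Omega$, extended by $0$ on the slits. Let $b\in(0,1)$ be the unique number such that $v_b(0)=u(0)$.

\smallskip
(i) For every continuous, convex, nondecreasing $\Phi$ and every $r\in[0,1)$,
$$\int_0^{2\pi}\Phi\big(u(re^{i\theta})\big)\,d\theta\ \ge\ \int_0^{2\pi}\Phi\big(v_b(re^{i\theta})\big)\,d\theta .$$

(ii) We have $b\ge a:=(a_1\cdots a_n)^{1/n}$. Consequently, (i) remains true with $v_a$ in place of $v_b$.
\end{theorem}

For the other sets $K$ the domain $\Omega(\alpha)$ is multiply connected, and we prove a local form of \eqref{baernstein}. The distance from equal spacing is measured by
$$\varepsilon_j=\alpha_{j+1}-\alpha_j-\frac{2\pi}n,\qquad |\varepsilon|^2=\sum_{j=1}^n\varepsilon_j^2 .$$

\begin{theorem}\label{local}
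Let $K\subset(0,1]$ be any finite union of nondegenerate closed intervals. Let $n\ge2$ and $0<r<1$, and let $\Phi\in C^2([0,1])$ be convex with $\Phi'>0$. There exist $\gamma,\eta>0$, depending on these data, such that
$$\int_0^{2\pi}\Phi\big(u_\alpha(re^{i\theta})\big)\,d\theta\ \ge\ \int_0^{2\pi}\Phi\big(v(re^{i\theta})\big)\,d\theta+\gamma|\varepsilon|^2$$
whenever $|\varepsilon|<\eta$.
\end{theorem}

Taking $\Phi(t)=t$ and $r<\min K$, we see that $\alpha^*$ is a strict local minimum of $u_\alpha(0)$, up to rotation, for every such $K$.

\begin{remark}
We do not prove the global inequality \eqref{baernstein} for sets $K$ other than $[a,1]$. That part of Baernstein's problem remains open for $n\ge4$. Our global argument needs $u$ to have a single-valued harmonic conjugate.
\end{remark}

Our approach bears some resemblance to the treatment of the placement of an obstacle by El Soufi and Harrell \cite{EH}, which builds on \cite{HKK}. They compare the heat kernel with its mirror image by the maximum principle, read off the sign of a variation of the heat trace, and pass to other functionals through positive integral transforms. For $n\ge4$ slits there is in general no suitable mirror. We construct a proper holomorphic map $B$ of degree $n$ from $\Omega$ onto a disk with one slit. Its fibers play the part of the orbits of the missing symmetry group. The function $u$ is constant on each fiber, and reflection together with the maximum principle gives the identity
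\begin{equation}\label{norm}
\prod_{B(z)=w}|z|=|w|,
\end{equation}
which is the main ingredient of the proof. The proof of Theorem \ref{local} resembles the scheme of \cite{EH} more closely, with a second variation in place of the first.

Two of our tools are classical: the rational function attached to a finite union of boundary arcs, and the conversion of integral means into counting functions by Jensen's formula, as in Cartan's identity (cf. \cite{B1}). The equal arcs centered on the slits in the proof of Theorem \ref{local} are in the spirit of \cite{B2}. We claim no novelty for the case $r=0$ of Theorems \ref{equal} and \ref{general}. Dubinin's theorem is used only for its equality statement, in the proof of Theorem \ref{equal}(ii). Standard facts of potential theory can be found in \cite{GM,R}.

\section{Proof of results}

We first record two formulas. For $0<\rho<1$, let $h_\rho$ be the harmonic measure of the unit circle in $D_\rho=\D\setminus[\rho,1]$. Then
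\begin{equation}\label{model}
v_b(z)=h_\rho(z^n),\qquad \rho=b^n .
\end{equation}
Put $k(w)=(1-w)/(1+w)$. The function $\sqrt{k(w)^2-k(\rho)^2}$ maps $D_\rho$ conformally onto the right half-plane, and the slit corresponds to the segment $[-ik(\rho),ik(\rho)]$. Computing the angle subtended by this segment, we find
\begin{equation}\label{explicit}
h_\rho(-t)=\frac2\pi\arccos\left(\frac{1-\rho}{1+\rho}\cdot\frac{1-t}{1+t}\right),\qquad 0\le t<1 .
\end{equation}
In particular $b\mapsto v_b(0)$ is an increasing bijection of $(0,1)$, so the number $b$ in Theorem \ref{general} is well defined.

Next, if $U$ is continuous and subharmonic in $\D$ and $\mu=\Delta U$ is its distributional Laplacian, then Jensen's formula states that
\begin{equation}\label{jensen}
\int_0^{2\pi}U(re^{i\theta})\,d\theta=2\pi U(0)+\int_\D\log^+\frac r{|z|}\,d\mu(z),\qquad 0<r<1 .
\end{equation}

The global results rest on the following proposition. Points of a fiber are always counted with multiplicity.

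\begin{proposition}\label{fold}
Let $\Omega$, $u$ and $b$ be as in Theorem \ref{general}, and let $\rho=b^n$. There is a proper holomorphic map $B:\Omega\to D_\rho$ of degree $n$ such that $u=h_\rho\circ B$ and \eqref{norm} holds for all $w\in D_\rho$. Moreover, $\rho\ge a_1\cdots a_n$.
\end{proposition}

\begin{proof}
The domain $\Omega$ is starlike and its boundary is locally connected. A conformal map $f$ of the upper half-plane $\HH$ onto $\Omega$ therefore extends continuously to the closure $\overline\HH$ of $\HH$ in the Riemann sphere. The circle $\R\cup\{\infty\}$ is divided into $2n$ arcs, which correspond alternately to the slits and to the arcs of the unit circle between them. Choose $f$ so that $\infty$ is interior to an arc of the first kind. There are then real numbers
$$s_1<t_1<s_2<\dots<s_n<t_n$$
such that $f$ maps the intervals $J_j=(s_j,t_j)$ into the unit circle. We number the remaining open arcs $I_1,\dots,I_n$ so that $f(I_j)\subset e^{i\alpha_j}[a_j,1)$. Define
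$$R(\zeta)=\prod_{j=1}^n\frac{\zeta-t_j}{\zeta-s_j}.$$

\medskip

\textit{Claim }: We have $\arg R=\pi\,u\circ f$ in $\HH$, and $R:\HH\to\HH$ is proper of degree $n$. Each $\xi>0$ has exactly one preimage in each $I_j$, and each $\xi<0$ has exactly one preimage in each $J_j$.

The argument of the $j$th factor of $R(\zeta)$ is the angle subtended by $J_j$ at $\zeta$. The sum of these angles is a bounded harmonic function with the same boundary values as $\pi\,u\circ f$, except at $2n$ points, so the two functions coincide. As $0<u<1$, it follows that $R(\HH)\subset\HH$. Since $R$ is real, it also maps the closed lower half-plane into itself. Hence $R^{-1}(\HH)=\HH$, and $R:\HH\to\HH$ is proper of degree $n$.

Each of the $2n$ arcs joins a zero of $R$ to a pole, and $R$ is positive on $I_j$ and negative on $J_j$. Thus $R(I_j)=(0,\infty)$ and $R(J_j)=(-\infty,0)$. Since $R$ has degree $n$, the claim follows.

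\medskip

The same construction for a single slit gives a conformal map $f_0:\HH\to D_\rho$, continuous on $\overline\HH$, such that
$$\pi\,h_\rho(f_0(\xi))=\arg\xi,\qquad f_0\big((0,\infty)\big)=[\rho,1),\qquad |f_0|=1\ \text{ on }[-\infty,0].$$
Let $\zeta_0=f^{-1}(0)$ and $\xi_0=R(\zeta_0)$. Because $u(0)=h_\rho(0)$, the points $\xi_0$ and $f_0^{-1}(0)$ have the same argument. After composing $f_0$ with a dilation of $\HH$, we may assume that $f_0(\xi_0)=0$. The map
$$B=f_0\circ R\circ f^{-1}:\Omega\to D_\rho$$
is proper of degree $n$ and satisfies $u=h_\rho\circ B$.

\medskip

\textit{Claim }: With $\sigma=\alpha_1+\dots+\alpha_n$, we have
\begin{equation}\label{product}
\prod_{R(\zeta)=\xi}f(\zeta)=e^{i\sigma}f_0(\xi)\qquad\text{for all }\xi\in\overline\HH .
\end{equation}

Denote the left side by $N(\xi)$. The unordered fiber of $R$ depends continuously on $\xi$, so $N$ is continuous on $\overline\HH$. It is holomorphic in $\HH$ away from the finitely many critical values of $R$, and hence in all of $\HH$.

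The only zero of $f$ in $\overline\HH$ is $\zeta_0$, so the only zero of $N$ is $\xi_0$. This zero is simple. Indeed, if $R$ has local degree $m$ at $\zeta_0$, then for $\xi$ near $\xi_0$ exactly $m$ factors of $N(\xi)$ are small, and each has modulus comparable to $|\xi-\xi_0|^{1/m}$. Therefore
$$Q=e^{-i\sigma}N/f_0$$
is holomorphic in $\HH$, and is continuous and zero-free on $\overline\HH$.

If $\xi\in[-\infty,0]$, then the fiber of $\xi$ lies in $\bigcup_j\overline{J_j}$, and so $|Q(\xi)|=1$. If $\xi>0$, then by the first claim $N(\xi)$ has exactly one factor on each slit, and so $Q(\xi)>0$. By reflection across $(0,\infty)$, the function $Q$ extends to a zero-free holomorphic function on $\C\setminus(-\infty,0]$. Its modulus tends to $1$ at every boundary point of this domain, including $0$ and $\infty$. The maximum principle, applied to $Q$ and to $1/Q$, gives $|Q|\equiv1$. Hence $Q\equiv1$, which is \eqref{product}.

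\medskip

Taking moduli in \eqref{product} gives \eqref{norm}. Finally, choose $\xi>0$ with $f_0(\xi)=\rho$. The factor of $N(\xi)$ that lies on the $j$th slit has modulus at least $a_j$, so $\rho\ge a_1\cdots a_n$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{general}]
The case $r=0$ of (i) is the definition of $b$, so let $0<r<1$. Fix $c\in(0,1)$, and let $\nu_c$ be the positive measure $\Delta(h_\rho-c)_+$ on $D_\rho$.

The function $(u-c)_+$ is continuous and subharmonic in $\D$, and it vanishes in a neighborhood, relative to $\D$, of the slits. Its Laplacian $\mu_c$ is thus carried by $\Omega$, where $(u-c)_+=(h_\rho-c)_+\circ B$. Riesz measures are conformally invariant, and those of continuous functions have no atoms, so the critical points and critical values of $B$ carry no mass. It follows that
$$\int_\D g\,d\mu_c=\int_{D_\rho}\ \sum_{B(z)=w}g(z)\ d\nu_c(w)$$
for every Borel function $g\ge0$. By \eqref{jensen},
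\begin{equation}\label{meanu}
\int_0^{2\pi}\big(u(re^{i\theta})-c\big)_+d\theta
=2\pi\big(u(0)-c\big)_++\int_{D_\rho}\sum_{B(z)=w}\log^+\frac r{|z|}\ d\nu_c(w).
\end{equation}
In view of \eqref{model}, the same computation with $z^n$ in place of $B$ gives
\begin{equation}\label{meanv}
\int_0^{2\pi}\big(v_b(re^{i\theta})-c\big)_+d\theta
=2\pi\big(v_b(0)-c\big)_++\int_{D_\rho}\log^+\frac{r^n}{|w|}\ d\nu_c(w).
\end{equation}
The positive part is subadditive, so \eqref{norm} yields
$$\sum_{B(z)=w}\log^+\frac r{|z|}\ \ge\ \Big(\sum_{B(z)=w}\log\frac r{|z|}\Big)_+=\log^+\frac{r^n}{|w|}.$$
Since $u(0)=v_b(0)$, a comparison of \eqref{meanu} with \eqref{meanv} proves (i) for $\Phi(t)=(t-c)_+$. Every continuous, convex, nondecreasing function on $[0,1]$ is a uniform limit of finite sums $\Phi(0)+\sum_i\lambda_i(t-c_i)_+$ with $\lambda_i\ge0$ and $0<c_i<1$. This proves (i) in general.

By Proposition \ref{fold}, $b^n=\rho\ge a^n$. The maximum principle then gives $v_b\ge v_a$, and (ii) follows because $\Phi$ is nondecreasing.
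\end{proof}

\begin{proof}[Proof of Theorem \ref{equal}]
Statement (i) is Theorem \ref{general}(ii) with all $a_j$ equal to $a$.

If the slits are not equally spaced, then $u_\alpha(0)>v_a(0)$ by the equality statement in Dubinin's theorem, that is, $b>a$. The strong maximum principle gives $v_b>v_a$ in $\Omega(\alpha^*)$, which contains all but at most $n$ points of each circle $|z|=r$. For strictly increasing $\Phi$, Theorem \ref{general}(i) now shows that \eqref{baernstein} is strict. This proves (ii).

For (iii), apply (i) to $\Phi(t)=(t-c)_+$ with $c=\max_{|z|=r}u_\alpha$. We get $v\le c$ on the circle $|z|=r$. In particular $c\ge v(re^{i\pi/n})=h_{a^n}(-r^n)$, and this value is given by \eqref{explicit}.
\end{proof}

\bigskip

We turn to a general $K$. Put $\ell=\pi/n$ and use the conformal coordinates $z=e^{ix-y}$, with $x\in\R/2\pi\mathbb Z$ and $y>0$. The equally spaced slits lie on the lines $x=2j\ell$, and the lines $x=(2j+1)\ell$ bisect the gaps between them.

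Let $G$ and $G_\alpha$ be the Green operators of $-\Delta$ in $\D$ and in $\Omega(\alpha)$, acting on measures, and let $G_*=G_{\alpha^*}$. We call a finite signed measure $m$ \emph{admissible} if $G|m|$ is continuous on $\overline\D$ and vanishes on the circle. A measure dominated by an admissible one is admissible. We shall use two examples. The first is $dx\otimes\nu$, where $\nu\ge0$ and $\int(1+y)\,d\nu<\infty$; its potential is $\int\min(y,y')\,d\nu(y')$. The second is $\delta_{x_0}\otimes p(y)\,dy$, where $|p(y)|\le Ce^{-y}$; in $\D$ this is a measure of bounded density on a radius.

All boundary points of $\Omega(\alpha)$ are regular. Hence, for admissible $m$,
\begin{equation}\label{green}
G_\alpha m=Gm-H_\alpha[Gm]\in C(\overline\D),
\end{equation}
where $H_\alpha[F]$ is the continuous function that is harmonic in $\Omega(\alpha)$ and equals $F$ on $\partial\Omega(\alpha)$. The function $G_\alpha m$ is the only bounded continuous solution of $-\Delta Z=m$ in $\Omega(\alpha)\setminus\{0\}$ that tends to $0$ at all but finitely many points of $\partial\Omega(\alpha)$.

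The sign of the second variation comes from the following reflection argument.

\begin{proposition}\label{positive}
Let $p\not\equiv0$ be continuous on $(0,\infty)$, with $0\le p(y)\le Ce^{-y}$. Let $d\in\R^n\setminus\{0\}$ satisfy $\sum_jd_j=0$, and set
$$Z_d=G_*\Big(\sum_{j=1}^nd_j\,\delta_{(2j+1)\ell}\otimes p\,dy\Big).$$
Then $\sum_jd_j\,Z_d\big((2j+1)\ell,y\big)>0$ for every $y>0$.
\end{proposition}

\begin{proof}
Write $d_j=\sum_qc_qe^{iqj}$, where $q$ runs over $2\pi/n,\dots,2\pi(n-1)/n$. For each such $q$ let
$$E(x,y)=G_*\Big(\sum_{j=1}^ne^{iqj}\,\delta_{(2j+1)\ell}\otimes p\,dy\Big)(x+\ell,y),\qquad e_q(y)=E(0,y).$$
The symmetries of $\Omega(\alpha^*)$ give
$$E(x+2\ell,y)=e^{iq}E(x,y),\qquad E(-x,y)=\overline{E(x,y)}.$$
So $e_q$ is real, and the sum in the statement equals $n\sum_q|c_q|^2e_q(y)$. It suffices to prove that $e_q>0$. Note that $e_q(y)\to0$ as $y\to0$. The same holds as $y\to\infty$, because $E$ is continuous at the center of the disk and $e^{iq}\ne1$.

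In the shifted coordinate, the half-strip $0<x<2\ell$, $y>0$ contains one copy of $K$, on the line $x=\ell$. Let $E_+$ and $E_-$ be the bounded harmonic functions in this slit half-strip that vanish on the slit and on $y=0$, and satisfy
$$E_\pm(0,y)=e_q(y),\qquad E_\pm(2\ell,y)=\pm e_q(y).$$
The function $E_-$ is odd under reflection in $x=\ell$, so it vanishes on that whole line. By uniqueness, $2E=(1+e^{iq})E_++(1-e^{iq})E_-$, and hence
\begin{equation}\label{convex}
\operatorname{Re}E=\cos^2(q/2)\,E_++\sin^2(q/2)\,E_-\qquad\text{for }0\le x\le\ell .
\end{equation}

Suppose that $e_q\le0$ somewhere. Then $e_q$ attains a minimum $\mu\le0$ at some $y_1\in(0,\infty)$. By the maximum principle, $E_+\ge\mu$ and $E_-\ge\mu$ for $0\le x\le\ell$. By \eqref{convex} and evenness, $\operatorname{Re}E\ge\mu$ for $|x|<\ell$, with equality at $(0,y_1)$. In that region $-\Delta\operatorname{Re}E=\delta_0\otimes p\,dy$, so $\operatorname{Re}E$ is superharmonic and nonconstant. This contradicts the strong maximum principle.
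\end{proof}

\begin{proof}[Proof of Theorem \ref{local}]
Let $r=e^{-y_0}$, and define
$$\psi(x)=\Phi'\big(v(x,y_0)\big)>0,\qquad \hat v=G_*\big(\psi\,dx\otimes\delta_{y_0}\big).$$
Both $v$ and $\hat v$ are bounded, continuous, even and $2\ell$-periodic in $x$. They vanish on the slits and are positive in $\Omega(\alpha^*)$.

\medskip

\textit{Claim }: The functions $v$ and $\hat v$ are nondecreasing in $x\in[0,\ell]$.

Fix $t\in(0,\ell)$ and consider $v(t+s,y)-v(t-s,y)$ for $0<s<\ell$, $y>0$. The first term is harmonic, since $0<t+s<2\ell$, and $v(t-s,y)$ is subharmonic. The difference is therefore a bounded superharmonic function. It vanishes for $s=0$ and $s=\ell$, and its lower limit on $y=0$ is nonnegative. Hence it is nonnegative, which proves the claim for $v$.

It follows that $\psi(t+s)\ge\psi(t-s)$. Now $-\Delta\hat v\le\psi\,dx\otimes\delta_{y_0}$, with equality off the slits. So $\hat v(t+s,y)-\hat v(t-s,y)$ is also superharmonic, and the same argument applies.

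\medskip

\textit{Claim }: The distributions
$$p=\frac{d^2}{dy^2}\,v(\ell,y),\qquad \hat p=\frac{d^2}{dy^2}\,\hat v(\ell,y)+\psi(\ell)\,\delta_{y_0}$$
on $(0,\infty)$ are nonnegative and nonzero. The first is a smooth function bounded by $Ce^{-y}$, and the second is a measure with $\int(1+y)\,d\hat p<\infty$.

Let $\beta\ge0$ be a smooth function of integral $1$, supported near $\ell$, symmetric about $\ell$, and nonincreasing in $|x-\ell|$. The equation for $\hat v$ and the preceding claim give
$$\frac{d^2}{dy^2}\int\beta\hat v\,dx+\Big(\int\beta\psi\,dx\Big)\delta_{y_0}=-\int\beta''\hat v\,dx=\int\beta'\,d_x\hat v\ \ge0 .$$
Letting $\beta$ concentrate at $\ell$, we obtain $\hat p\ge0$. In the same way $p\ge0$. The size estimates hold because $v$ and $\hat v$ extend harmonically across $y=0$ near $x=\ell$, and are harmonic near the center of the disk.

If $\hat p=0$, then $\hat v_x=\hat v_{xx}=0$ on the line $x=\ell$ for $y\ne y_0$. The harmonic function $\hat v_x$ then has zero Cauchy data, so $\hat v$ does not depend on $x$. This is impossible, since $\hat v$ vanishes on the slits and is positive between them. The same reasoning shows that $p\not\equiv0$.

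\medskip

We now transplant $v$ and $\hat v$ to $\Omega(\alpha)$, assuming that $|\varepsilon|<\ell$. Let $A_j$ be the arc $[\alpha_j-\ell,\alpha_j+\ell]$ and let $W=1-\sum_j\mathbf 1_{A_j}$. Up to finitely many points, $W$ equals $\operatorname{sign}\varepsilon_j$ on the interval of length $|\varepsilon_j|$ centered at $(\alpha_j+\alpha_{j+1})/2$, and it vanishes outside these $n$ disjoint intervals. In particular $\int W\,dx=0$. For a function $F$ that is even and $2\ell$-periodic in $x$, put
\begin{align*}
TF(x,y)&=W(x)F(\ell,y)+\sum_j\mathbf 1_{A_j}(x)F(x-\alpha_j,y)\\
&=F(\ell,y)-\sum_j\mathbf 1_{A_j}(x)\big(F(\ell,y)-F(x-\alpha_j,y)\big).
\end{align*}
The operator $T$ preserves continuity and integrals in $x$, and $TF=F(x-\alpha_j,y)$ near $x=\alpha_j$. Let
$$Z=G_\alpha\big(W\,dx\otimes p\,dy\big).$$

\medskip

\textit{Claim }: We have $u_\alpha=Tv+Z$, and
\begin{equation}\label{variation}
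\int T\psi(x)\,Z(x,y_0)\,dx\ \ge\ \iint W Z\,dx\,d\hat p(y).
\end{equation}

For $F=v$ or $F=\hat v$, the function $F(\ell,y)-F(x-\alpha_j,y)$ vanishes together with its $x$-derivative at $x=\alpha_j\pm\ell$. So these lines contribute no singular term to $\Delta(TF)$. (To include the level $y=y_0$, first integrate against a test function of $y$. The result is of class $C^2$ in $x$ near each of these lines, and is even about it.) Consequently, in $\Omega(\alpha)\setminus\{0\}$,
$$\Delta(Tv)=W\,dx\otimes p\,dy,\qquad -\Delta(T\hat v)=T\psi\,dx\otimes\delta_{y_0}-W\,dx\otimes\hat p .$$
Both functions are bounded, $Tv$ has the boundary values of $u_\alpha$, and $T\hat v$ has boundary values $0$. By uniqueness,
$$u_\alpha=Tv+Z,\qquad T\hat v=G_\alpha\big(T\psi\,dx\otimes\delta_{y_0}-W\,dx\otimes\hat p\big).$$
The symmetry of the Green function now gives
$$\int T\psi(x)\,Z(x,y_0)\,dx-\iint WZ\,dx\,d\hat p=\int_0^\infty\Big(\int W\,T\hat v\,dx\Big)p(y)\,dy .$$
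Where $W=1$ we have $T\hat v=\hat v(\ell,y)$. Where $W=-1$ we have $T\hat v\le\hat v(\ell,y)$, by the first claim. Since $\int W\,dx=0$, the inner integral on the right is nonnegative, and \eqref{variation} follows.

\medskip

\textit{Claim }: If $\alpha\to\alpha^*$ along a sequence with $\varepsilon\ne0$ and $\varepsilon/|\varepsilon|\to d$, then $Z/|\varepsilon|\to Z_d$ uniformly on $\overline\D$.

The measures $|\varepsilon|^{-1}W\,dx$ have total variation at most $\sqrt n$ and converge weakly to $\sum_jd_j\delta_{(2j+1)\ell}$. The potential $G(|\varepsilon|^{-1}W\,dx\otimes p\,dy)$ is their convolution in $x$ with $G(\delta_0\otimes p\,dy)$, which is continuous on $\overline\D$. It therefore converges uniformly to
$$F_d=G\Big(\sum_jd_j\,\delta_{(2j+1)\ell}\otimes p\,dy\Big).$$
By \eqref{green} and the maximum principle, it remains to show that $H_\alpha[F_d]\to H_{\alpha^*}[F_d]$ uniformly.

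Each $\zeta\in\partial\Omega(\alpha)$ lies on a boundary continuum whose diameter is bounded below independently of $\alpha$. By Beurling's projection theorem \cite{GM}, for small $t$ the part of $\partial\Omega(\alpha)$ at distance more than $t$ from $\zeta$ has harmonic measure at most $C(|z-\zeta|/t)^{1/2}$ at $z$. The functions $H_\alpha[F_d]$ are thus equicontinuous on $\overline\D$. Every uniform limit of them is harmonic in $\Omega(\alpha^*)$ and equals $F_d$ on its boundary, so it is $H_{\alpha^*}[F_d]$. This proves the claim.

\medskip

To finish, write
$$\mathcal J(\alpha)=\int\Phi\big(u_\alpha(x,y_0)\big)\,dx-\int\Phi\big(v(x,y_0)\big)\,dx,$$
and suppose that the theorem fails. Then there is a sequence of configurations with $0\ne\varepsilon\to0$ and $\limsup\mathcal J(\alpha)/|\varepsilon|^2\le0$. After rotating and passing to a subsequence, $\alpha\to\alpha^*$ and $\varepsilon/|\varepsilon|\to d$, where $|d|=1$ and $\sum_jd_j=0$. By the last claim, $Z=O(|\varepsilon|)$ uniformly.

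Let $\varphi=Tv(\cdot,y_0)$. Outside the set $\{W=-1\}$ we have
$$\Phi(\varphi)=T(\Phi\circ v)(\cdot,y_0)\qquad\text{and}\qquad\Phi'(\varphi)=T\psi .$$
The set $\{W=-1\}$ has measure $O(|\varepsilon|)$. Since $v_x(\ell,y_0)=0$, every value of $v$ that enters $Tv(\cdot,y_0)$ on this set equals $v(\ell,y_0)+O(|\varepsilon|^2)$. So there $0<\varphi<1$ for small $\varepsilon$, and the two identities hold up to $O(|\varepsilon|^2)$. The convexity of $\Phi$ and \eqref{variation} give
\begin{align*}
\mathcal J(\alpha)&\ge\int\big(\Phi(\varphi)+\Phi'(\varphi)Z(x,y_0)\big)\,dx-\int\Phi\big(v(x,y_0)\big)\,dx\\
&\ge\iint WZ\,dx\,d\hat p-O(|\varepsilon|^3).
\end{align*}
We divide by $|\varepsilon|^2$ and use the last claim and the finiteness of $\hat p$:
$$\liminf\frac{\mathcal J(\alpha)}{|\varepsilon|^2}\ \ge\ \int_0^\infty\sum_{j=1}^nd_j\,Z_d\big((2j+1)\ell,y\big)\,d\hat p(y).$$
The right side is positive by Proposition \ref{positive}, since $\hat p$ is a nonzero positive measure. This contradiction completes the proof.
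\end{proof}

\end{document}
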